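\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\D{\mathbb{D}}
\def\fS{\mathfrak{S}}
\def\fP{\mathfrak{P}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\ep{\epsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\iso}{\mathrm{iso}_{\fS_6}}
\newcommand{\SG}{S^{\mathbf{(G)}}_{k,j}(\Gamma[2])}
\newcommand{\SY}{S^{\mathbf{(Y)}}_{k,j}(\Gamma[2])}
\newcommand{\Eis}{E_{c,\mathrm{Eis}}}
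\newcommand{\Endo}{E_{c,\mathrm{endo}}}

\title{Isotypical dimension formulas for Siegel cusp forms of degree two and level two via covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present each space of Siegel cusp forms of degree two, level two and weight $(k,j)$, $k\geq 4$, as the kernel of a surjection between two elementary representations of the symmetric group on six letters. From this we derive the isotypical dimension formula of Bergstr\"om and Cl\'ery, without using Eisenstein cohomology, inner cohomology or tables of parahoric restrictions.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we give a new proof of the main result of Bergstr\"om and Cl\'ery \cite[Theorem 5.3]{BC}, restated below as Theorem~\ref{thm-main}. It expresses the $\fS_6$-representation on the cusp forms of general type in $S_{k,j}(\Gamma[2])$ through the Euler characteristic of a local system and dimensions of spaces of elliptic newforms. The action on scalar-valued forms goes back to Igusa \cite{Igusa}, and the dimension of $S_{k,j}(\Gamma[2])$ to Tsushima \cite{Tsushima}, see also \cite{CvdGG}.

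The proof in \cite{BC} takes dimensions in a decomposition of the cohomology of the local system. It needs the Eisenstein cohomology computed by Bergstr\"om, Faber and van der Geer \cite{BFvdG}, and their conjectures on the inner cohomology. These were proved in R\"osner's thesis \cite{Roesner}, see also \cite{Roesner13}, by combining the automorphic description of the inner cohomology with the parahoric restrictions of all members of the endoscopic packets.

We do not decompose the cohomology. Our starting point is an exact sequence
\[
0\to S_{k,j}(\Gamma[2])\otimes s[1^6]\to \cC_{e,j}\to \cJ_{e,j}\to 0,\qquad e=k+j/2-5,
\]
in which $\cC_{e,j}$ is a space of covariants of six linear forms and $\cJ_{e,j}$ is a space of truncated Taylor series, see Theorem~\ref{thm-seq}. The traces on these two spaces are geometric sums, and they give the character of $S_{k,j}(\Gamma[2])$ in closed form. The Euler characteristic of the local system is an alternating sum of four values of the same expression. What remains is a comparison on the eleven conjugacy classes of $\fS_6$, which can be made by hand.

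Since Theorem~\ref{thm-main} is phrased in terms of Arthur packets, some automorphic input is needed to separate the Yoshida lifts from the other cusp forms. For this we quote the general description of the packets of Yoshida type, which does not involve the level. The level two invariants are then read off from the $16$-dimensional space of functions on $\F_4^2$.

Several of the ideas are borrowed. The dictionary between vector-valued forms and covariants, and the calculation of orders along the locus of products, are due to Cl\'ery, Faber and van der Geer \cite{CFvdG17,CFvdG19} in level one. Cl\'ery and van der Geer \cite{CvdG26} give the dictionary and a criterion for holomorphy in level two. The left exactness of our sequence is a version of their results, which we prove again; what we add is the identification of the cokernel. Pairing a vanishing theorem with a coherent Euler characteristic is the method of \cite{Tsushima}, and Equation~\eqref{eq-four} is the numerical form of Faltings's dual BGG complex \cite[Chapter VI]{FC}.

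Section~\ref{sec-smf} fixes notation and recalls the vanishing theorem. In Section~\ref{sec-cov} we prove the exact sequence and compute traces, and in Section~\ref{sec-euler} we deduce the Euler characteristics. Section~\ref{sec-vv} treats the Yoshida lifts and concludes the proof.

\section{Siegel modular forms}\label{sec-smf}
Let $\Gamma[N]$ be the principal congruence subgroup of level $N$ of $\Gamma=\Sp(4,\Z)$, and let $S_{k,j}(\Gamma[2])$ be the space of cusp forms of weight $\det^k\otimes\Sym^j$. As in \cite{BC}, the integer $j\geq0$ is always even. We identify $\Gamma/\Gamma[2]$ with $\fS_6$ through its action on Weierstrass points, so that transvections are transpositions. The irreducible representation attached to a partition $\varpi$ is $s[\varpi]$. We write $\iso V$ for the class of $V$ in the representation ring, and identify it with the character of $V$. Throughout,
\[
i=j/2,\qquad e=k+i-5,\qquad p=2k+j-3,\qquad q=j+1 .
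\]
For $k\geq3$ and $j>0$, sorting cusp forms by Arthur packet gives
\begin{equation}\label{eq-packets}
S_{k,j}(\Gamma[2])=\SG\oplus\SY,
\end{equation}
the parts of general type and of Yoshida type, see \cite{Arthur}, \cite[Section 2.1]{Schmidt} and \cite[Proposition 4.3]{RSY}. This is not used before Section~\ref{sec-vv}.

We recall some standard geometry, see \cite{FC,vdG}. To avoid stacks we work on the Igusa compactification $X$ of $\Gamma[4]\backslash\mathfrak H_2$. It is a smooth projective threefold with an action of $\Gamma/\Gamma[4]$, and its boundary $D$ has simple normal crossings. The Hodge bundle $\E$ on $X$ is pulled back from $\overline{\mathcal M}_2$. Its determinant is nef and big, and $\Omega^1_X(\log D)=\Sym^2\E$. Putting
\[
\cF_{k,j}=\Sym^j\E\otimes(\det\E)^k(-D),\quad\text{we have}\quad S_{k,j}(\Gamma[2])=H^0(X,\cF_{k,j})^{\Gamma[2]} .
\]
The Weierstrass points identify $X/\Gamma[2]$ with $\overline M_{0,6}$. The preimages of the boundary divisors of $\overline M_{0,6}$ are of two kinds. There are fifteen divisors $D_{ab}$, with union $D$. There are also ten divisors $Z_I$ of products, indexed by the splittings $I\sqcup I^c$ of $\{1,\dots,6\}$ into two triples. The $Z_I$ are pairwise disjoint, and $Z_I$ does not meet $D_{ab}$ if $a\in I$ and $b\notin I$.

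For every $k\in\Z$ define
\[
F(p,q)=\sum_a(-1)^a\,\iso H^a(X,\cF_{k,j})^{\Gamma[2]} .
\]

\begin{lem}\label{lem-van}
For fixed $j$, the character $F(p,q)$ is a quasi-polynomial in $k\in\Z$. If $k\geq4$ then $H^a(X,\cF_{k,j})=0$ for all $a>0$, and hence $F(p,q)=\iso S_{k,j}(\Gamma[2])$.
\end{lem}
\begin{proof}
By the holomorphic Lefschetz formula, the trace of an element of $\Gamma/\Gamma[4]$ on the Euler characteristic of $\cF_{k,j}$ is a finite sum of polynomials in $k$ times $k$th powers of roots of unity. This gives the first statement.

The second is a case of Koll\'ar's vanishing theorem \cite[Corollary 10.15]{Kollar95}: if $f\colon Y\to X$ is a surjection of smooth projective varieties and $L$ is nef and big on $X$, then $R^bf_*K_Y\otimes L$ has no higher cohomology for any $b$. Let $Y$ compactify the $j$th fibre power of the universal abelian surface. As $f$ is smooth outside $D$, with unipotent local monodromy, $R^jf_*K_{Y/X}$ is the canonical extension of its restriction to $X\setminus D$, see \cite[Theorem 2.6]{Kollar86}. It therefore equals $\bigwedge^j(\E^{\oplus j})$, which has $\Sym^j\E$ as a direct summand. Now use $K_X=(\det\E)^3(-D)$ and $L=(\det\E)^{k-3}$.
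\end{proof}

\section{Isotypical decompositions via covariants}\label{sec-cov}

\subsection{Covariants and their jets}
Let $\ell_1,\dots,\ell_6$ be linear forms in $X_0,X_1$, and put $[ab]=\det(\ell_a,\ell_b)$ and $\Delta=\prod_{a<b}[ab]$. Let
\[
\cC_{e,j}=\bigl((\Sym^e\C^2)^{\otimes6}\otimes\Sym^j\C^2\bigr)^{\SL(2)}
\]
be the space of invariant polynomials $c(\ell;X_0,X_1)$ of degree $e$ in each $\ell_a$ and degree $j$ in $X_0,X_1$. The group $\fS_6$ permutes the $\ell_a$. By a \emph{rational covariant} we mean an invariant rational function with the same degrees whose denominator is a product of brackets. A substitution $g\in\GL(2)$ multiplies it by $(\det g)^{3e-i}$.

If $\Delta\neq0$, the curve $y^2=\prod_a\ell_a(1,x)$ has ordered Weierstrass points and the basis of differentials $\omega_0=dx/y$, $\omega_1=x\,dx/y$. This basis transforms like $X_0,X_1$ under $\SL(2)$, and it is divided by $\lambda$ when one $\ell_a$ is multiplied by $\lambda^2$. Since $\Delta c$ has degree $e+5=(2k+j)/2$ in each $\ell_a$, the rule
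\[
c\mapsto f_c=\Delta\cdot c(\ell;\omega_0,\omega_1)\,(\omega_0\wedge\omega_1)^k
\]
is a bijection from rational covariants to $\Gamma[2]$-invariant algebraic sections of $\cF_{k,j}$ over the locus of smooth curves. It is $\fS_6$-equivariant up to the sign character, by which $\fS_6$ acts on $\Delta$.

At a general point of $[ab]=0$ the curve is irreducible with one node, and $\omega_0,\omega_1$ is still a basis of $\E$. So $f_c$ is a regular section of $\cF_{k,j}$ along $D_{ab}$ exactly when $\Delta c$ vanishes on $[ab]=0$, that is, when $c$ has no pole there. Thus $\cC_{e,j}$ corresponds to the sections with poles only along the $Z_I$.

Take $I=\{1,2,3\}$, and call $[ab]$ \emph{mixed} if $a\in I$ and $b\notin I$. Consider the slice
\[
\ell_a=X_1-u_aX_0\quad(a\in I),\qquad \ell_b=X_0-u_bX_1\quad(b\notin I),\qquad u_1+u_2+u_3=u_4+u_5+u_6=0 .
\]
The mixed brackets equal $\pm1$ at $u=0$. A rational covariant $c$ with only mixed brackets in its denominator therefore restricts to a power series in $u$. Let $\mathrm{jet}_I(c)$ be the part of this series of degree at most $e-2$.

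\begin{lem}\label{lem-jet}
For such a $c$, the section $f_c$ is regular along $Z_I$ if and only if $\mathrm{jet}_I(c)=0$.
\end{lem}
\begin{proof}
Take $u$ general and consider the curves attached to $tu$ as $t\to0$. The substitution $x=t\xi$, $y=t^{3/2}\upsilon$ gives
\[
\upsilon^2=\prod_{a\in I}(\xi-u_a)\prod_{b\notin I}(1-t^2u_b\xi),\qquad
t^{1/2}\omega_0=\frac{d\xi}{\upsilon},\qquad t^{1/2}\omega_1=t\,\frac{\xi\,d\xi}{\upsilon}.
\]
Putting $x=1/(t\xi)$ gives the same, up to sign, with $I,\omega_0$ and $I^c,\omega_1$ interchanged. The stable limit is thus a general point of $Z_I$, and $t^{1/2}\omega_0,t^{1/2}\omega_1$ is a basis of $\E$ at $t=0$. In this basis $f_c$ is given by $t^{-e-5}\Delta(tu)\,c(tu)$. Since $\Delta(tu)$ has order $6$ in $t$, this is regular exactly when $c(tu)$ has order at least $e-1$.
\end{proof}

Apply $\mathrm{diag}(1,\lambda)\in\GL(2)$ and rescale the $\ell_a$ to return to the slice. This shows that a term of bidegree $(\alpha,\beta)$ in $(u_1,u_2,u_3)$ and $(u_4,u_5,u_6)$ can only occur with the monomial $X_0^{i+\alpha-\beta}X_1^{i-\alpha+\beta}$. Hence $\mathrm{jet}_I$ takes values in
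\[
J=\bigoplus_{\alpha+\beta\leq e-2,\ |\alpha-\beta|\leq i}\Sym^\alpha s[2,1]\boxtimes\Sym^\beta s[2,1].
\]
The interchange of $X_0$ and $X_1$ has determinant $-1$. So $\mathrm{jet}_I$ is equivariant for $\fS_3\wr\fS_2$ if we let $(14)(25)(36)$ act on $J$ as $(-1)^{e-i}$ times the exchange of the two factors. The ten splittings together give an $\fS_6$-equivariant map
\[
\mathrm{jet}\colon\cC_{e,j}\to\cJ_{e,j}=\mathrm{Ind}_{\fS_3\wr\fS_2}^{\fS_6}J .
\]

\begin{thm}\label{thm-seq}
For $k\geq4$ there is an exact sequence of representations of $\fS_6$
\[
0\to S_{k,j}(\Gamma[2])\otimes s[1^6]\to\cC_{e,j}\xrightarrow{\ \mathrm{jet}\ }\cJ_{e,j}\to0 .
\]
\end{thm}
\begin{proof}
Lemma~\ref{lem-jet} identifies the kernel. To prove surjectivity, let $(\alpha,\beta)$ index a summand of $J$, write $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$, and form
\[
[12]^{\alpha_1}[13]^{\alpha_2}[45]^{\beta_1}[46]^{\beta_2}\,\ell_4^{\,i+\alpha-\beta}\,\ell_1^{\,i-\alpha+\beta}.
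\]
This has total degree $i+\alpha+\beta$ both in $\ell_1,\ell_2,\ell_3$ and in $\ell_4,\ell_5,\ell_6$. Multiplying by a suitable Laurent monomial in the mixed brackets, we therefore get a rational covariant $c$, of degree $e$ in each $\ell_a$. The leading terms of these $c$ on the slice form a basis of $J$, so their jets span $J$.

The poles of $f_c$ other than $Z_I$ lie on divisors disjoint from $Z_I$. The polar part of $f_c$ along $Z_I$ is therefore a global section of $\cF_{k,j}(NZ_I)/\cF_{k,j}$ for some $N$. As $H^1(X,\cF_{k,j})=0$, it lifts to a section of $\cF_{k,j}(NZ_I)$, which we make $\Gamma[2]$-invariant by averaging. The lift equals $f_{c'}$ for some $c'\in\cC_{e,j}$. By Lemma~\ref{lem-jet}, $\mathrm{jet}_I(c')=\mathrm{jet}_I(c)$, and the jets of $c'$ at the nine other splittings vanish. So the image contains $J$, and by equivariance it is all of $\cJ_{e,j}$.
\end{proof}

\subsection{Traces on covariants}
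For odd $x$ put
\[
\ep_x=\sin\frac{\pi x}{2},\qquad \eta_x=\sqrt2\cos\frac{\pi x}{4},\qquad
\psi_x=\frac{2}{\sqrt3}\sin\frac{\pi x}{3},\qquad \gamma_x=2\cos\frac{\pi x}{3}=3\psi_x^2-2 .
\]
The first three are quadratic characters modulo $4$, $8$ and $3$. The functions $\ep,\psi$ are odd and $\eta,\gamma$ are even. We write $\ep,\eta,\psi,\gamma$ for the values at $p$ and $\ep',\eta',\psi',\gamma'$ for the values at $q$. We also put
\begin{gather*}
P=p-5=2e+2,\qquad Q=p-6=2e+1,\qquad \theta=\ep\ep'=(-1)^k,\qquad \kappa=\theta\psi\gamma'+\gamma\psi',\\
\Omega=\frac1{\sqrt3}\Bigl(\sin\frac{7\pi p}{12}\sin\frac{\pi q}{12}-\sin\frac{\pi p}{12}\sin\frac{7\pi q}{12}\Bigr).
\end{gather*}
In computing traces we assume $k\geq5$. Let $\sigma\in\fS_6$ act on $\C^6$, and write
\[
\det(1-z\sigma)=1+c_1z+c_2z^2+\cdots,\qquad
\frac{1-z}{\det(1-z\sigma)}=\sum_{N\geq0}H_\sigma(2N+5)\,z^N .
\]
The quasi-polynomial $H_\sigma$ is found by partial fractions, and it vanishes at $\pm1$ and $\pm3$. By counting weights of $\SL(2)$, the trace of $\sigma$ on $\cC_{e,j}$ is the coefficient of $z^{3e-i}$ in $(1-z)\det(1-z^{e+1}\sigma)/\det(1-z\sigma)$. Hence
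\begin{equation}\label{eq-C}
\mathrm{tr}(\sigma\mid\cC_{e,j})=H_\sigma(3P-q)+c_1H_\sigma(2P-q)+c_2H_\sigma(P-q).
\end{equation}
Expanding gives the following table. Here and in the next table $H$ stands for $H_\sigma(q)$.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\sigma&c_1,c_2&H_\sigma(x)&\mathrm{tr}(\sigma\mid\cC_{e,j})\\ \hline
1^6&-6,15&(x^2-1)(x^2-9)/384&Pq(P^2-q^2+5)/16+10H\\
2\,1^4&-4,5&(x^3-7x+6\ep_x)/96&(P^2q+6\ep'-6\theta)/16-2H\\
2^21^2&-2,-1&(x^2-3+2x\ep_x)/32&P(q+2\ep'-\theta)/8-2H\\
2^3&0,-3&((x^2-3)\ep_x+2x)/32&(2q-\theta(3P^2-q^2+3))/16\\
3\,1^3&-3,3&(x^2-1)/24+(\gamma_x-1)/9&(\psi+\gamma)\psi'/2+H\\
3\,2\,1&-1,-1&(x+3\ep_x-4\psi_x)/12&(4+3\psi-\gamma)\psi'/6+H\\
3^2&0,0&(\psi_x-x)\psi_x/6&P\psi'/2+H\\
4\,1^2&-2,1&(x+\ep_x-2\ep_x\eta_x)/8&(\ep'-\theta-(\ep'+\theta)\eta\eta'-2\theta\eta')/4\\
4\,2&0,-1&(x\ep_x+1-2\eta_x)/8&((\ep'-\theta)\eta\eta'-P\theta)/4\\
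5\,1&-1,0&\mathbf 1_{5\mid x}&\mathbf 1_{5\mid 3p-q}-\mathbf 1_{5\mid 2p-q}\\
6&0,0&(\ep_x\psi_x-1)\psi_x/2&(1-\theta\psi')\psi'/2
\end{array}
\]}

\subsection{Traces on jets}
The trace of $\sigma$ on $\cJ_{e,j}$ is a sum over the splittings fixed by $\sigma$. If $\sigma$ exchanges the two triples, only the summands with $\alpha=\beta$ count, and the contribution is
\[
(-1)^{e-i}\sum_{2\alpha\leq e-2}\mathrm{tr}\bigl(\sigma^2\mid\Sym^\alpha s[2,1]\bigr)=\ep'H_\sigma(Q).
\]
The equality holds because $\det(1-z\sigma)=(1-z^2)\det(1-z^2\sigma^2\mid s[2,1])$.

Suppose instead that $\sigma$ preserves both triples and acts on them with orders $(g,g')$. Let $h_g(2\alpha+2)$ be the trace of an element of order $g$ on $\Sym^\alpha s[2,1]$, and let $h_g$ vanish on odd integers. Explicitly,
\[
h_1(x)=\frac x4(1+\cos\pi x),\quad
h_2(x)=\frac{1+\cos\pi x}4-\frac12\cos\frac{\pi x}2,\quad
h_3(x)=\frac1{\sqrt3}\Bigl(\sin\frac{\pi x}3-\sin\frac{2\pi x}3\Bigr).
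\]
Put $v=\alpha+\beta+2$ and $r=\alpha-\beta$. For $v\leq i$ the condition $|r|\leq i$ is automatic, and these summands contribute $H_\sigma(q)$ by the definition of $H_\sigma$. The contribution of the splitting is therefore
\begin{equation}\label{eq-J}
H_\sigma(q)+\sum_{v=i+1}^{e}\ \sum_{r=-i}^{i}h_g(v+r)\,h_{g'}(v-r).
\end{equation}
The summand equals
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll}
\frac12(v-r)\,h_g(v+r)&\text{for }(g,1),\\
\frac18(1+(-1)^v)(1+(-1)^r)-\frac12\cos\frac{\pi v}2\cos\frac{\pi r}2&\text{for }(2,2),\\
\frac12h_3(v+r)+\frac1{2\sqrt3}\bigl(\sin\frac{\pi(7v+r)}6+\sin\frac{\pi(v+7r)}6\bigr)&\text{for }(3,2),\\
\frac13\bigl(\cos\frac{2\pi r}3-\cos\frac{2\pi v}3\bigr)(1+(-1)^{v+r})&\text{for }(3,3).
\end{array}
\]
As the range is a rectangle, \eqref{eq-J} is evaluated by the geometric sums
\[
\sum_{r=-i}^{i}z^r=\frac{z^{q/2}-z^{-q/2}}{z^{1/2}-z^{-1/2}},\qquad
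\sum_{v=i+1}^{e}z^v=\frac{z^{Q/2}-z^{q/2}}{z^{1/2}-z^{-1/2}}
\]
and their first two derivatives. Using $(\ep_Q,\eta_Q,\psi_Q,\gamma_Q)=(-\ep,-\ep\eta,\psi,\gamma)$, we obtain the next table.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\sigma&\text{fixed splittings}&\mathrm{tr}(\sigma\mid\cJ_{e,j})\\ \hline
1^6&10\times(1,1)&5(Q^2-q^2)(Qq-3\theta)/96+10H\\
2\,1^4&4\times(2,1)&\bigl((Q^2-1)q-2Q\theta+6\ep'+4\eta\eta'(q\ep-Q\ep')\bigr)/16-2H\\
2^21^2&2\times(2,2)&(Q-\ep)(q+\ep')/8-\ep'\eta\eta'/2-2H\\
2^3&4\times\text{exchange}&(2Q\ep'-\theta(Q^2-3))/8\\
3\,1^3&(3,1)&\theta(Q\psi\gamma'-q\gamma\psi')/8+(Q\gamma\psi'-q\psi\gamma')/24+H\\
3\,2\,1&(3,2)&(3\theta\psi\gamma'+\gamma\psi'+8\psi')/12+\Omega+H\\
3^2&(3,3)&(Q\psi'-q\psi+\theta(\gamma-\gamma'))/6+H\\
4\,1^2&\text{none}&0\\
4\,2&2\times\text{exchange}&(\ep'-Q\theta+2\theta\eta)/4\\
5\,1&\text{none}&0\\
6&\text{exchange}&-(\theta\psi+\ep')\psi/2
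\end{array}
\]}

\subsection{The character of the space of cusp forms}

\begin{thm}\label{thm-char}
For all $k\in\Z$ and all even $j\geq0$ we have $4F=T^++T^-+R$, with the three terms given below. In particular, this sum is the character of $4\,\iso S_{k,j}(\Gamma[2])$ when $k\geq4$.
{\small
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\sigma&T^+&T^-&R\\ \hline
1^6&\frac{15}2(q-p\theta)&\frac52(9\theta-pq)&\frac1{24}(p^2-q^2)(pq+15\theta)\\
2\,1^4&\frac12(5q-p\theta)+6\ep'\eta\eta'&\frac12(9\theta-pq)&\eta\eta'(q\ep-p\ep')\\
2^21^2&\frac12(q-p\theta)+2\ep'(\eta\eta'-1)&\frac12(p\ep'+q\ep)+3\theta&0\\
2^3&-\frac12(q+3p\theta)-6\ep'&\frac12(p\ep'+q\ep)+3\theta&\frac14\theta(p^2-q^2)+\frac12(p\ep'-q\ep)\\
3\,1^3&3\kappa&2\psi\psi'&\frac12\theta(q\gamma\psi'-p\psi\gamma')+\frac16(q\psi\gamma'-p\gamma\psi')\\
3\,2\,1&\kappa&-2\psi\psi'&4\Omega\\
3^2&-6\psi'&p\psi'+q\psi&\frac13(p\psi'-q\psi)+\frac23\theta(\gamma'-\gamma)\\
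4\,1^2&\ep'(\eta\eta'-1)&\theta(1+\eta)(1+\eta')&\theta(\eta'-\eta)\\
4\,2&\ep'(\eta\eta'-1)&-\theta(1+\eta)(1+\eta')&\theta(\eta'-\eta)\\
5\,1&0&0&4(\mathbf 1_{5\mid 3p-q}-\mathbf 1_{5\mid 2p-q})\\
6&-2\psi'&-\ep\psi'-\ep'\psi&\ep\psi'-\ep'\psi+\frac23\theta(\gamma'-\gamma)
\end{array}
\]}
The term $T^+$ is even in $p$, while $T^-$ and $R$ are odd in $p$. Interchanging $p$ and $q$ fixes $T^-$ and changes the sign of $R$.
\end{thm}
\begin{proof}
For $k\geq5$, Lemma~\ref{lem-van} and Theorem~\ref{thm-seq} show that $F$ is $\mathrm{sgn}(\sigma)$ times the difference of the last columns of the two previous tables. The terms in $H$ cancel, and substituting $P=p-5$ and $Q=p-6$ gives the formula. Both sides are quasi-polynomials in $k$, so it holds for all $k$. The symmetries can be read off from the table.
\end{proof}

\begin{remark}
As checks, the first row agrees with the dimension formula of \cite{Tsushima}, and the table gives $s[1^6]$ for $(k,j)=(5,0)$ and $s[2^2,1^2]$ for $(k,j)=(5,2)$.
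\end{remark}

\section{Euler characteristics of local systems}\label{sec-euler}
Let $A_2[2]=\Gamma[2]\backslash\mathfrak H_2$. For $l\geq m\geq0$ with $l-m$ even, let $V_{l,m}$ be the sheaf on $A_2[2]$ given by the irreducible representation of $\Sp(4)$ of highest weight $(l,m)$. Put\footnote{In \cite{BC} the sum stops at degree $4$. This makes no difference for $l>0$, as the remaining groups are dual to $H^0$ and $H^1$ of $\Gamma[2]$ with coefficients in $V_{l,m}$, and these vanish, see \cite[Section 16]{BMS}.}
\[
E_c(A_2[2],V_{l,m})=\sum_a(-1)^a\,\iso H^a_c(A_2[2],V_{l,m}).
\]

\begin{prop}\label{prop-euler}
If $l=j+k-3$ and $m=k-3\geq0$, then $E_c(A_2[2],V_{l,m})=-R(p,q)$.
\end{prop}
\begin{proof}
Let $\mathcal V$ be the canonical extension to $X$ of the flat bundle of weight $(l,m)$. The compactly supported cohomology of the local system on $X\setminus D$ is the hypercohomology of $\mathcal V(-D)\otimes\Omega^\bullet_X(\log D)$, see \cite[Chapter VI]{FC}. Its Euler characteristic is thus the alternating sum of those of the terms of this complex.

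The graded bundle of $\mathcal V$ for the Hodge filtration is associated with $\E$ and the restriction of $V_{l,m}$ to $\GL(2)$. Write $W_{k,j}=\det^k\otimes\Sym^j$. Weyl's character formula says that
\[
V_{l,m}\big|_{\GL(2)}\cdot\sum_a(-1)^a{\textstyle\bigwedge^a}(\Sym^2)
=W_{-l,\,l-m}-W_{-l,\,l+m+2}+W_{1-m,\,l+m+2}-W_{m+3,\,l-m}.
\]
We have $p=l+m+3$ and $q=l-m+1$. Taking $\Gamma[2]$-invariants therefore gives
\begin{equation}\label{eq-four}
E_c(A_2[2],V_{l,m})=F(-p,q)-F(-q,p)+F(q,p)-F(p,q).
\end{equation}
By the symmetries in Theorem~\ref{thm-char}, the contributions of $T^+$ and of $T^-$ cancel, and each of the four terms contributes $-R(p,q)/4$.
\end{proof}

\section{Isotypical decomposition in the vector-valued case}\label{sec-vv}
From now on $j>0$ and $k\geq3$. We put $n=p+1=l+m+4$ and $n'=q+1=l-m+2$. Let $d_{N,w}=\dim S_w(\Gamma_0(N))^{\mathrm{new}}$, and let $d^\pm_{2,w}$ be the dimensions of the two eigenspaces of the Fricke involution in level $2$. We abbreviate $d_N=d_{N,n}$ and $d_N'=d_{N,n'}$, and similarly $d_\pm=d^\pm_{2,n}$ and $d_\pm'=d^\pm_{2,n'}$.

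\subsection{The Yoshida lifts}
We use the following general facts, see \cite{Roberts} and \cite[Theorem 5.2]{Weissauer}, or the summary in \cite{SS}. The packets of Yoshida type for $\mathrm{PGSp}(4)$ are indexed by unordered pairs of distinct cuspidal representations $\pi,\pi'$ of $\mathrm{PGL}(2)$.
\begin{itemize}
\item The local packet at a place $v$ has one generic member. It has a second member exactly when $\pi_v$ and $\pi'_v$ are both square-integrable. It has an unramified member exactly when both are unramified.
\item The second member is the theta lift $\Theta(\tau\boxtimes\tau')$ from $\mathrm{GSO}(\D)$. Here $\D$ is the quaternion division algebra over $\Q_v$, and $\tau,\tau'$ are the Jacquet--Langlands transfers of $\pi_v,\pi'_v$. At a finite place the full theta lift is irreducible \cite[Theorem 8.1]{GT2}.
\item The holomorphic discrete series of weight $(k,j)$ is the second member of the packet attached to the discrete series of weights $n$ and $n'$.
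\item A product of local members occurs in the cuspidal spectrum if and only if the second member is chosen at an even number of places, and then it occurs once.
\end{itemize}
For a form on $\Gamma[2]$ the second member must thus be chosen at $\infty$ and at $2$. So, with $K$ the kernel of $\GSp(4,\Z_2)\to\GSp(4,\F_2)=\fS_6$, we have
\begin{equation}\label{eq-theta}
\SY\cong\bigoplus_{\pi,\pi'}\Theta(\tau\boxtimes\tau')^K .
\end{equation}
The sum runs over $\pi,\pi'$ of weights $n,n'$ that are unramified at the odd primes and square-integrable at $2$, and the theta lift is the one at $2$. The next statement was conjectured in \cite{BFvdG} and first proved by R\"osner \cite{Roesner}. We give a direct proof.

\begin{prop}\label{prop-Y}
We have
\[
\iso\SY=(d_+d_+'+d_-d_-')\,s[2^3]+(d_+d_-'+d_-d_+')\,s[1^6]+d_4d_4'\,s[2,1^4].
\]
\end{prop}
\begin{proof}
Let $\cO$ be the maximal order of the division algebra $\D$ over $\Q_2$, with maximal ideal $\fP$ and reduced norm $\mathrm N$. As $\mathrm{SO}(\D)$ is compact and $\tau,\tau'$ are self-dual, the theta lift is the space of $\mathrm{SO}(\D)$-invariants in $C_c^\infty(\D^2)\otimes\tau\otimes\tau'$. We use the standard formulas for the Weil representation \cite[Section 2]{GT1}, with an additive character $\mathbf e$ of conductor $\Z_2$. The element $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts by multiplication by
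\[
\mathbf e\bigl(b_{11}\mathrm N(x_1)+b_{12}\,\mathrm{tr}(x_1\bar x_2)+b_{22}\mathrm N(x_2)\bigr),
\]
and the Weyl element acts by Fourier transform.

A function is fixed by all these elements with $b\equiv0\bmod2$ exactly when it is supported on $\fP^{-1}\times\fP^{-1}$. The lattice dual to $\fP^{-1}$ is $\cO$, so it is fixed by their transposes exactly when it is invariant under translation by $\cO\times\cO$. The functions with both properties form the space
\[
W=\C[(\fP^{-1}/\cO)^2]\cong\C[\F_4^2].
\]
The block diagonal elements of $K\cap\Sp(4)$ act trivially on $W$, so $W$ is the space of all vectors fixed by $K\cap\Sp(4)$. The group $K$ is generated by this subgroup and the matrices $\mathrm{diag}(u,u,1,1)$ with $u\in\Z_2^\times$. These matrices act on the theta lift through elements of $\mathrm{GSO}(\D)$ with unit similitude factor. Therefore
\[
\Theta(\tau\boxtimes\tau')^K=(W\otimes\tau\otimes\tau')^M,\qquad
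M=\{(a,a')\in\D^\times\times\D^\times:|a|=|a'|\},
\]
where $M$ acts on $\D$ by $x\mapsto axa'^{-1}$.

The subgroup $(1+\fP)\times(1+\fP)$ acts trivially on $W$. So there are no invariants unless $\tau$ and $\tau'$ factor through $\D^\times/\Q_2^\times(1+\fP)\cong\F_4^\times\rtimes\Z/2\cong\fS_3$. Under Jacquet--Langlands, the two characters of this group correspond to level $2$, with the two Fricke signs. Its two-dimensional representation corresponds to level $4$.

The group $M$ acts on $\fP^{-1}/\cO\cong\F_4$ through $\GL(2,\F_2)\cong\fS_3$. Indeed, a pair $(\zeta,\zeta')$ of cube roots of unity acts by $\zeta\zeta'$, and a diagonally embedded uniformizer acts by Frobenius. On $\tau\otimes\tau'$ the kernel of this action acts through the pairs $(\zeta,\zeta^{-1})$. Its invariants form the following representation of $\GL(2,\F_2)$: $s[3]$ if $\tau,\tau'$ are equal characters, $s[1^3]$ if they are distinct characters, $s[2,1]$ if both have dimension two, and $0$ otherwise. It remains to show that, under $\fS_6\times\GL(2,\F_2)$,
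\[
W=\bigl(s[2^3]\boxtimes s[3]\bigr)\oplus\bigl(s[1^6]\boxtimes s[1^3]\bigr)\oplus\bigl(s[2,1^4]\boxtimes s[2,1]\bigr).
\]

The orbits of $\GL(2,\F_2)$ on $\F_4^2$ are the origin, the three orbits of size $3$ through $(0,1)$, $(1,0)$ and $(1,1)$, and one free orbit. The transposition given by $b=\mathrm{diag}(1,0)$ acts on the functions supported on these orbits by the signs $+,+,-,-,-$. So the multiplicity spaces of $s[3]$, $s[1^3]$ and $s[2,1]$ have dimensions $5,1,5$, and a transposition has traces $-1,-1,-3$ on them. Neither five-dimensional space is a sum of characters, since the transposition given by $b=\mathrm{diag}(0,1)$ acts with the opposite sign on the orbit of $(0,1)$. As $\fS_6$ has no irreducible representation of dimension $2$, $3$ or $4$, both spaces are irreducible, and the traces identify them.
\end{proof}

\subsection{The formula for forms of general type}
Following \cite{BFvdG,BC}, put
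\[
\begin{array}{ll}
A=s[6]+s[5,1]+s[4,2],&\qquad A'=s[6]+s[4,2]+s[2^3],\\
B=s[4,2]+s[3,2,1]+s[2^3],&\qquad B'=s[5,1]+s[4,2]+s[3,2,1],\\
C=s[3,1^3]+s[2,1^4],&\qquad C'=s[4,1^2]+s[3^2],
\end{array}
\]
and define
\begin{align*}
\Eis(A_2[2],V_{l,m})={}&(d_1'-d_1)(A'+B')+(d_2'-d_2)B'+(d_4'-d_4)C'+\tfrac12\bigl(1+(-1)^m\bigr)(A+B)\\
&+2\bigl((d_{1,m+2}-d_{1,l+3})(A+B)+(d_{2,m+2}-d_{2,l+3})B+(d_{4,m+2}-d_{4,l+3})C\bigr),\\
\Endo(A_2[2],V_{l,m})={}&-2\Bigl(d_4'\bigl(d_4\,s[3,1^3]+d_1\,s[3^2]+(d_1+d_2)\,s[4,1^2]\bigr)\\
&\quad+d_2'\bigl((d_1+d_2)\,s[3,2,1]+d_4\,s[4,1^2]+d_1\,s[4,2]+d_1\,s[5,1]\bigr)\\
&\quad+(d_+d_+'+d_-d_-')\,s[4,2]+(d_+d_-'+d_-d_+')\,s[5,1]\\
&\quad+d_1'\bigl(d_1(A'+B')+d_2B'+d_4C'\bigr)\Bigr).
\end{align*}
For us these are just explicit virtual representations. Their cohomological meaning plays no role.

\begin{thm}[Bergstr\"om--Cl\'ery]\label{thm-main}
Let $k\geq4$ and $j>0$, and set $l=j+k-3$ and $m=k-3$. Then
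\begin{multline*}
\iso\SG=-\frac14\Bigl(E_c(A_2[2],V_{l,m})-\Eis(A_2[2],V_{l,m})\\
-\Endo(A_2[2],V_{l,m})+2\,\iso\SY\Bigr).
\end{multline*}
\end{thm}
\begin{proof}
We drop the arguments $(A_2[2],V_{l,m})$. Theorem~\ref{thm-char} and Proposition~\ref{prop-euler} give
\[
4\,\iso S_{k,j}(\Gamma[2])+E_c=T^++T^- .
\]
By \eqref{eq-packets} it is therefore enough to prove that
\begin{equation}\label{eq-goal}
\Eis+\Endo+2\,\iso\SY=T^++T^- .
\end{equation}

Encode the dimensions in weight $w$ by
\[
t(w)=(3d_{1,w}+2d_{2,w}+d_{4,w},\ d_{1,w}-d_{4,w},\ d_{4,w}-d_{2,w}),\qquad \delta(w)=d^+_{2,w}-d^-_{2,w}.
\]
The dimension formulas for elliptic newforms, see \cite[Chapter 6]{Stein} and \cite[Theorem 2.2]{Martin}, say that for odd $x\geq3$
\begin{equation}\label{eq-ell}
t(x+1)=\Bigl(\frac{x-3}2,\ -\frac{1+\ep_x}2,\ -\psi_x\Bigr),\qquad \delta(x+1)=-\frac{\ep_x(1+\eta_x)}2 .
\end{equation}
Write $t,\delta$ for the values at $x=p$ and $t',\delta'$ for those at $x=q$. Regard
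\[
\mathsf S(t)=d_1(A'+B')+d_2B'+d_4C',\qquad \mathsf K(t)=d_1(A+B)+d_2B+d_4C
\]
as linear functions of $t=(t_1,t_2,t_3)$. Then $\Eis=\mathsf S(t'-t)+\mathsf K(t'')$, where $t''=(3,1,0)+2t(m+2)$ for even $m$ and $t''=-2t(l+3)$ for odd $m$.

The odd number $x=(\theta p+q)/2$ equals $-(m+1)$ in the first case and $l+2$ in the second. So in both cases $t''=(-x,\ep_x,2\psi_x)+\frac12(1+\theta)(3,1,0)$. Reducing $p$ and $q$ modulo $8$ and modulo $3$, this becomes
\begin{equation}\label{eq-tpp}
t''=\Bigl(-\theta t_1-t_1',\ \ \ep'\eta\eta'+\frac{1+\theta}2,\ \ \kappa\Bigr).
\end{equation}

Next, Proposition~\ref{prop-Y} gives $\Endo+2\,\iso\SY=-2\mathsf B$, where
\begin{align*}
\mathsf B={}&d_1d_1'(A'+B')+(d_1d_2'+d_2d_1')B'+(d_1d_4'+d_4d_1')C'+d_2d_2'\,s[3,2,1]\\
&+(d_2d_4'+d_4d_2')\,s[4,1^2]+d_4d_4'\bigl(s[3,1^3]-s[2,1^4]\bigr)\\
&+\tfrac12(d_2d_2'+\delta\delta')\bigl(s[4,2]-s[2^3]\bigr)+\tfrac12(d_2d_2'-\delta\delta')\bigl(s[5,1]-s[1^6]\bigr).
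\end{align*}
The character table of $\fS_6$ yields the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\sigma&\mathsf S(t)&\mathsf K(t)&\mathsf B\\ \hline
1^6&15t_1&15t_1&5t_1t_1'\\
2\,1^4&3t_1&t_1+6t_2&t_1t_1'\\
2^21^2&t_1+2t_2&t_1+2t_2&t_1t_2'+t_2t_1'-t_2t_2'\\
2^3&t_1+6t_2&3t_1&t_1t_2'+t_2t_1'+3t_2t_2'\\
3\,1^3&0&3t_3&-t_3t_3'\\
3\,2\,1&0&t_3&t_3t_3'\\
3^2&3t_3&0&t_1t_3'+t_3t_1'\\
4\,1^2&t_2&t_2&t_2t_2'-2\delta\delta'\\
4\,2&t_2&t_2&t_2t_2'+2\delta\delta'\\
5\,1&0&0&0\\
6&t_3&0&t_2t_3'+t_3t_2'
\end{array}
\]
The left side of \eqref{eq-goal} is $\mathsf S(t'-t)+\mathsf K(t'')-2\mathsf B$. Inserting \eqref{eq-ell} and \eqref{eq-tpp} gives, in each row, the entry $T^++T^-$ of Theorem~\ref{thm-char}. For instance, the rows $1^6$ and $4\,1^2$ read
\begin{align*}
15(t_1'-t_1)-15(\theta t_1+t_1')-10t_1t_1'&=-\tfrac52(p-3)(q+3\theta),\\
t_2'-t_2+t_2''-2t_2t_2'+4\delta\delta'&=\ep'(\eta\eta'-1)+\theta(1+\eta)(1+\eta').\qedhere
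\end{align*}
\end{proof}

\begin{remark}
For $k=3$ and $j>0$ the sequence of Theorem~\ref{thm-seq} is still left exact. Equations \eqref{eq-C} and \eqref{eq-J} also remain valid, if $\sum_{v=i+1}^{i-2}$ is read as $-\sum_{v=i-1}^{i}$. They give
\[
\dim\cC_{e,j}-\dim\cJ_{e,j}=(j-2)(j-3)(j-4)/24 .
\]
This is the value of $\dim S_{3,j}(\Gamma[2])$ stated in \cite[Theorem 12.1]{CvdGG}. If one quotes that formula, the sequence is exact for $k=3$ as well. The proof above then gives Theorem~\ref{thm-main} for $k=3$, with the convention $d_{1,2}=-1$ that results from the formula for $t$ in \eqref{eq-ell} at $x=1$. In \cite[Remark 5.4]{BC} this case depends on a conjecture about Eisenstein cohomology.
\end{remark}

\end{document}
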